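\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\df}[1]{\textsc{#1}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\K}{K}
\newcommand{\KM}{\K^{\mathrm{M}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dlog}{dlog}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[defin]{Proposition}
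\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Strongly linked fields]{Strongly linked fields with non-trivial cohomology in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any field. We construct a regular extension $K/F$ which is injective on $\Ho^3(-,\Q/\Z(2))$ and over which, for every odd prime $p$, any finitely many Brauer classes of exponent $p$ are symbols with a common slot. Hence the triple linkage theorem for quaternion algebras has no analogue at any odd prime, in any characteristic. In particular, there are strongly linked fields whose absolute Galois group is a pro-$p$ group of cohomological dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $F$ a field containing a primitive $p$-th root of unity. One calls $F$ \emph{$m$-linked} at $p$ if any $m$ symbols in $\KM_2F/p$ can be written as
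\begin{align*}
\{z,x_1\},\ \ldots,\ \{z,x_m\}
\end{align*}
with a common slot $z$. Linkage forces higher Milnor K-groups to vanish. Suppose that $-1$ is a $p$-th power, so that $\{z,z\}=0$ modulo $p$. Then $2$-linkage gives $\KM_4F/p=0$. If a single $z$ is a slot of all symbols, as happens for a local field, then already $\KM_3F/p=0$. The field $\C((a))((b))((c))$ shows that $2$-linkage is too weak for the latter conclusion; this field is not $3$-linked.

For $p=2$, three symbols are enough. \df{Becher} \cite{becher} proved that a non-real $3$-linked field satisfies $\KM_3F/2=0$, and \df{Chapman}, \df{Dolphin} and \df{Leep} \cite{cdl} proved the corresponding statement for Kato--Milne cohomology in characteristic $2$. Linkage of a triple of quaternion algebras is tied to a cohomology class of degree three, see \df{Peyre} \cite{peyre95} and \df{Qu\'eguiner-Mathieu} and \df{Tignol} \cite{qt}. Does $3$-linkage, or at least $m$-linkage for all $m$, force the cohomology in degree three to vanish when $p$ is odd?

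We show that it does not. In fact, linkage at odd primes imposes no relation whatsoever in degree three (Theorem~\ref{main}).

\begin{thm*}
Every field $F$ has a regular extension $K$ with the following properties.
\begin{enumerate}
\item For every odd prime $p$, any finitely many elements of $\Br(K)[p]$ are classes of cyclic algebras $(\chi,b_i)$ of degree $p$ with a common character $\chi$. They are also classes of cyclic algebras $(\chi_i,b)$ of degree $p$ with a common element $b\in K^\times$.
\item The restriction maps
\begin{align*}
\Br(F)\longrightarrow\Br(K)\qquad\text{and}\qquad \Ho^3(F,\Q/\Z(2))\longrightarrow\Ho^3(K,\Q/\Z(2))
\end{align*}
are injective.
\end{enumerate}
\end{thm*}

To our knowledge, the question was open for every odd prime. The closest results for odd $p$ are due to \df{Chapman}. He exhibited finite sets of cyclic algebras over $\C(x,y)$ that are not linked \cite{chapman_sets}, extending his work with \df{Tignol} for $p=2$ \cite{ct}. In characteristic $p$ he proved that the vanishing of $a\dlog b\wedge\dlog c$ makes the algebras $[a,b)$ and $[a,c)$ inseparably linked over an extension of degree prime to $p$ \cite[Thm.~3.3]{chapman_ed}. For $p=2$ the converse holds, see \cite[\S2]{chapman_3}. Our theorem shows that the converse fails for all odd $p$ (Corollary~\ref{cor_char_p}).

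The proof runs as follows. We link a given finite set of Brauer classes by passing to the function field of a product $Y$ of Severi--Brauer varieties, defined over a field of rational functions. For odd $p$ the group $\CH^2Y$ turns out to be torsion-free (Theorem~\ref{torsion_free}); this rests on a theorem of \df{Karpenko} \cite{karpenko} on a single decomposable algebra. A theorem of \df{Peyre} \cite{peyre95,peyre98} then describes the classes of degree three which die over $Y$, and a comparison of leading terms shows that no non-zero class from $F$ is among them. Finally we iterate the construction, by the method which \df{Merkurjev} used for the $u$-invariant \cite{merkurjev}.

\section{Galois cohomology and linkage}

\begin{defin}
For a field $F$ and $n\geq1$ we put
\begin{align*}
\Ho^nF:=\Ho^n(F,\Q/\Z(n-1)).
\end{align*}
If $F$ has characteristic $\ell>0$, the $\ell$-primary part of this group is understood to be $\varinjlim_i\Ho^1(F,\KM_{n-1}(F_\sep)/\ell^i)$.
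\end{defin}

We use the following standard properties, see \cite[Part~II, App.~A]{gms} and \cite{gs}.

\begin{prop}\label{properties}
Let $F$ be a field.
\begin{enumerate}
\item $\Ho^1F$ is the character group of the absolute Galois group, and $\Ho^2F=\Br(F)$.
\item $\bigoplus_{n\geq1}\Ho^nF$ is a graded right module over $\KM_*F$. For $\chi\in\Ho^1F$ and $b\in F^\times$, the product $\chi\{b\}$ is the class of the cyclic algebra $(\chi,b)$. It vanishes if and only if $b$ is a norm from the cyclic extension defined by $\chi$.
\item For finite separable extensions there are corestriction maps, and they satisfy the projection formula. Restriction followed by corestriction is multiplication by the degree.
\item $\Ho^n$ commutes with filtered unions of fields.
\end{enumerate}
\end{prop}

\begin{defin}\label{def_linkage}
Let $p$ be a prime. A subset $U\subseteq\Br(F)[p]$ is \df{cyclically linked} if there is $\chi\in(\Ho^1F)[p]$ such that every element of $U$ has the form $\chi\{b\}$ with $b\in F^\times$. It is \df{radically linked} if there is $b\in F^\times$ such that every element of $U$ has the form $\chi\{b\}$ with $\chi\in(\Ho^1F)[p]$. The field $F$ is \df{strongly linked} at $p$ if every finite subset of $\Br(F)[p]$ is both cyclically and radically linked.
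\end{defin}

If $F$ contains a primitive $p$-th root of unity, then $\Br(F)[p]\cong\KM_2F/p$ by \cite{ms}, and both notions mean that the elements of $U$ are symbols with a common slot. In characteristic $p$ they are known as separable and inseparable linkage. By bilinearity, a subgroup is linked in either sense as soon as a set of generators is.

\begin{defin}
Let $k$ be a field. We order the monomials $t^e$ in the variables $t_1,\ldots,t_q$ lexicographically, comparing the exponents of $t_q$ first. The \df{leading term} of a non-zero polynomial is multiplicative, so it extends to all $f\in k(t_1,\ldots,t_q)^\times$. We write it as $\lc(f)\,t^e$ with $\lc(f)\in k^\times$ and $e\in\Z^q$.
\end{defin}

\begin{lemma}\label{laurent}
Let $k$ be a field and $\hat k:=k((t_1^{-1}))\cdots((t_q^{-1}))$. For a subset $J=\{j_1<\ldots<j_i\}$ of $\{1,\ldots,q\}$ put $\{t_J\}:=\{t_{j_1},\ldots,t_{j_i}\}$.
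\begin{enumerate}
\item For $1\leq n\leq3$ the map
\begin{align*}
\bigoplus_{|J|<n}\Ho^{n-|J|}k\longrightarrow\Ho^n\hat k,\qquad(\alpha_J)_J\longmapsto\sum_J\alpha_J\{t_J\}
\end{align*}
is injective. In particular, purely transcendental extensions are injective on $\Ho^n$.
\item Let $\alpha$ belong to $\Ho^1k$ or $\Ho^2k$, and let $f\in k(t_1,\ldots,t_q)^\times$ have leading term $c\,t^e$. Then $\alpha\{f\}=\alpha\{c\,t^e\}$ over $\hat k$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_laurent}.
\end{proof}

\section{Torsion-freeness of $\CH^2Y$ for odd $p$}\label{section_chow}

Throughout this section, $D_1,\ldots,D_m$ are central simple algebras over a field $F$, with Brauer classes $B_1,\ldots,B_m$, and
\begin{align*}
Y:=\SB(D_1)\times\ldots\times\SB(D_m)
\end{align*}
is the product of their Severi--Brauer varieties. Our aim is a criterion for $\CH^2Y$ to be torsion-free. The following theorem explains why we want one.

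\begin{thm}[{\cite[Thm.~4.1]{peyre95}, \cite[Thm.~2.1]{peyre98}}]\label{peyre}
The homology of the complex
\begin{align*}
(F^\times)^m\longrightarrow\Ho^3F\longrightarrow\Ho^3F(Y),
\end{align*}
where the first map sends $(f_i)_i$ to $\sum_iB_i\{f_i\}$, is isomorphic to the torsion subgroup of $\CH^2Y$.
\end{thm}

This includes the primary part at the characteristic, which relies on \df{Kahn}'s work \cite{kahn}. One degree lower, the kernel of $\Br(F)\to\Br(F(Y))$ is generated by $B_1,\ldots,B_m$. This follows from \df{Amitsur}'s theorem \cite{amitsur}, applied to one factor after the other.

For $n\in\Z^m$ put $B_n:=\sum_in_iB_i$. The variety $Y_\sep$ is a product of projective spaces, and we write $\O(n)$ for its line bundle of multidegree $n$. The group $\Pic Y$ injects into $\Pic Y_\sep$, and $\O(n)$ descends to $Y$ if and only if $B_n=0$.

\begin{prop}[{\cite[\S8, Thm.~4.1]{quillen}, cf.~\cite[\S2]{karpenko_products}}]\label{quillen}
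The map $\K_0Y\to\K_0Y_\sep$ is injective. Its image is additively generated by the classes $\ind(B_n)\cdot[\O(n)]$ with $n\in\Z_{\geq0}^m$.
\end{prop}

\begin{defin}
A Brauer class is \df{decomposable} if the division algebra which represents it is a tensor product of two central simple algebras of degree greater than one.
\end{defin}

The index of a decomposable class of prime exponent $p$ is divisible by $p^2$.

\begin{prop}[{\cite[Prop.~5.3]{karpenko}}]\label{karpenko}
Let $D$ be a central simple algebra whose Brauer class is decomposable and of prime exponent. Then $\CH^2\SB(D)$ is torsion-free.
\end{prop}
\begin{proof}
The reference treats division algebras. The Severi--Brauer varieties of Brauer equivalent algebras are stably birational, since each becomes a projective space over the function field of the other. By Lemma~\ref{laurent}~(i) and Theorem~\ref{peyre}, the torsion in their groups $\CH^2$ is therefore the same.
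\end{proof}

For odd $p$ this statement passes to products. The use of Chern classes of the generators of $\K_0$ in the proof follows \cite{karpenko,karpenko_products}.

\begin{thm}\label{torsion_free}
Let $p$ be an odd prime and $B_1,\ldots,B_m\in\Br(F)[p]$. Assume that $B_n$ is decomposable for every $n\in\Z^m\setminus p\Z^m$. Then $\CH^2Y$ is generated by products of divisor classes, and it is torsion-free.
\end{thm}
\begin{proof}
Let $R\subseteq\CH^2Y$ be the image of $\Sym^2\Pic Y$. Every factor of $Y$ has dimension at least $p^2-1\geq2$, so that $\CH^2Y_\sep=\Sym^2\Z^m$. As $\Pic Y$ is a sublattice of $\Z^m$, the composition
\begin{align*}
\Sym^2\Pic Y\longrightarrow\CH^2Y\longrightarrow\CH^2Y_\sep
\end{align*}
is injective. Thus $R$ is torsion-free, and we have to show that $R=\CH^2Y$.

By the Whitney formula, the second Chern class induces a homomorphism
\begin{align*}
c_2\colon\K_0Y\longrightarrow(\CH^2Y)/R.
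\end{align*}
It is surjective, because $c_2([\O_Z])=-[Z]$ for every subvariety $Z$ of codimension two \cite[Ex.~15.3.1]{fulton}. For $n\in\Z_{\geq0}^m$ let $v_n\in\K_0Y$ be the element which restricts to $\ind(B_n)\cdot[\O(n)]$. By Proposition~\ref{quillen} it suffices to prove that $c_2(v_n)\in R$ for all such $n$.

If $n\in p\Z^m$, then $v_n$ is the class of a line bundle and $c_2(v_n)=0$. So let $n\notin p\Z^m$, and put
\begin{align*}
X:=\SB\bigl(D_1^{\otimes n_1}\otimes\ldots\otimes D_m^{\otimes n_m}\bigr),\qquad d:=\ind(B_n).
\end{align*}
Taking tensor products of right ideals defines a morphism $\varphi\colon Y\to X$. Over $F_\sep$ it is a composition of diagonal maps and a Segre map, so it pulls $\O(1)$ back to $\O(n)$. Let $w\in\K_0X$ be the element which restricts to $d\cdot[\O(1)]$. Then $\varphi^*w=v_n$, by the injectivity in Proposition~\ref{quillen}.

Let $h$ be the hyperplane class of $X_\sep$. Since $pB_n=0$, there is $\eta\in\Pic X$ which restricts to $ph$. The class $c_2(w)$ restricts to $\binom d2h^2$. Now $p^2$ divides $d$ and $p$ is odd, hence
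\begin{align}\label{binomial}
\binom d2=p^2N\qquad\text{for some }N\in\Z.
\end{align}
It follows that $c_2(w)-N\eta^2$ vanishes over $F_\sep$, so it is a torsion element. By Proposition~\ref{karpenko} it is zero. Therefore $c_2(v_n)=N\,(\varphi^*\eta)^2$ lies in $R$.
\end{proof}

\begin{cor}\label{kernel}
Under the assumptions of Theorem~\ref{torsion_free}, every element of the kernel of $\Ho^3F\to\Ho^3F(Y)$ has the form $\sum_iB_i\{f_i\}$ with $f_i\in F^\times$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{torsion_free} with Theorem~\ref{peyre}.
\end{proof}

\section{The injection $\Ho^3F\inj\Ho^3K$}\label{section_main}

We first link one finite set of classes. Let $p$ be an odd prime. Up to and including Proposition~\ref{one_step}, we assume that $F$ contains a primitive $p$-th root of unity $\zeta$ or that $F$ has characteristic $p$.

\begin{defin}\label{generic}
Let $r,q\geq1$ be integers with $r=1$ or $q=1$. Let
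\begin{align*}
A_{kl}\in\Br(F)[p]\qquad(1\leq k\leq r,\ 1\leq l\leq q)
\end{align*}
be linearly independent over $\F_p$. Let $M:=F(\theta_1,\ldots,\theta_r)$ be a field of rational functions. Define $s_k\in M$ and an $F$-automorphism $\sigma_k$ of $M$, fixing $\theta_j$ for $j\neq k$, by
\begin{align*}
s_k&:=\theta_k^p,&\sigma_k(\theta_k)&:=\zeta\theta_k&&\text{if }\operatorname{char}F\neq p,\\
s_k&:=\theta_k^p-\theta_k,&\sigma_k(\theta_k)&:=\theta_k+1&&\text{if }\operatorname{char}F=p.
\end{align*}
Then $M$ is Galois over $F(s):=F(s_1,\ldots,s_r)$, and the $\sigma_k$ form a basis of the Galois group $G\cong(\Z/p)^r$. Let $\chi_1,\ldots,\chi_r\in\Ho^1F(s)$ be the dual basis. With further variables $t_1,\ldots,t_q$ put
\begin{align*}
F_1:=F(s)(t_1,\ldots,t_q),\qquad B_{kl}:=A_{kl}-\chi_k\{t_l\}\in\Br(F_1)[p].
\end{align*}
Let $Y$ be the product of the Severi--Brauer varieties of the division algebras representing the $B_{kl}$. We call $L:=F_1(Y)$ the \df{generic linkage field} of the classes $A_{kl}$.
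\end{defin}

The extension $L/F$ is regular, and $A_{kl}=\chi_k\{t_l\}$ holds over $L$. So the classes $A_{kl}$ become cyclically linked if $r=1$ and radically linked if $q=1$.

\begin{lemma}\label{decomposable}
Let $n=(n_{kl})$ be a family of integers, not all divisible by $p$. Then $B_n=\sum_{k,l}n_{kl}B_{kl}$ is decomposable.
\end{lemma}
\begin{proof}
The class $A_n:=\sum_{k,l}n_{kl}A_{kl}$ is non-zero, so it is represented by a division algebra $D$ over $F$ of degree greater than one. Choose $l$ such that some $n_{kl}$ is prime to $p$, and put $F_0:=F(s)(t_j\mid j\neq l)$. We claim that
\begin{align*}
B_n=A_n+\chi\{t\}
\end{align*}
for a non-trivial character $\chi$ of $G$ and an element $t$ with $F_1=F_0(t)$. If $q=1$, take $\chi=-\sum_kn_{k1}\chi_k$ and $t=t_1$. If $r=1$, take $\chi=-n_{1l}\chi_1$ and $t=t_l\prod_{j\neq l}t_j^{e_j}$, where $n_{1l}e_j\equiv n_{1j}$ modulo $p$.

Let $E/F_0$ be the cyclic extension of degree $p$ defined by $\chi$, and let $\sigma$ be the corresponding generator of its Galois group. The field $E$ is contained in $M(t_j\mid j\neq l)$, which is purely transcendental over $F$. Hence $D\otimes_FE$ is a division algebra, and the skew polynomial ring $(D\otimes_FE)[T;1\otimes\sigma]$ is a domain. Identifying $t$ with $T^p$, we have
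\begin{align*}
D_{F_1}\otimes_{F_1}(\chi,t)\cong(D\otimes_FE)[T;1\otimes\sigma]\otimes_{F_0[t]}F_0(t).
\end{align*}
This is a domain of finite dimension over $F_1$, hence a division algebra. It represents $B_n$, and both factors on the left have degree greater than one.
\end{proof}

\begin{lemma}\label{norms}
Let $c\in F(s)^\times$ be a norm from $M$ to the fixed field $M_k$ of $\sigma_k$, for some $k$. Then the leading coefficient of $c$ with respect to $s_1,\ldots,s_r$ is a $p$-th power in $F$.
\end{lemma}
\begin{proof}
Each $s_j$ is a monic polynomial in $\theta_j$. So $c$ has the same leading coefficient with respect to the $s_j$ and with respect to the $\theta_j$, and we may work with the latter. Write $c=\prod_{i=0}^{p-1}\sigma_k^i(g)$ with $g\in M^\times$.

In characteristic $p$, the automorphism $\sigma_k$ preserves leading terms, whence $\lc(c)=\lc(g)^p$. Otherwise let $e$ be the exponent of $\theta_k$ in the leading term of $g$. Then
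\begin{align*}
\lc(c)=\zeta^{ep(p-1)/2}\lc(g)^p=\lc(g)^p,
\end{align*}
because $p$ is odd.
\end{proof}

\begin{prop}\label{one_step}
The generic linkage field $L$ induces injections $\Br(F)\inj\Br(L)$ and $\Ho^3F\inj\Ho^3L$.
\end{prop}
\begin{proof}
\textbf{Degree two.}
Let $\alpha\in\Br(F)$ vanish over $L$. By \df{Amitsur}'s theorem, $\alpha=\sum_{k,l}n_{kl}B_{kl}$ over $F_1$ for some integers $n_{kl}$. We apply Lemma~\ref{laurent}~(i) over the ground field $F(s)$. The coefficient of $\{t_l\}$ gives $\sum_kn_{kl}\chi_k=0$. Thus all $n_{kl}$ are divisible by $p$, and $\alpha$ vanishes over the purely transcendental extension $F_1$. Hence $\alpha=0$.

\smallskip\noindent\textbf{Degree three.}
Let $\xi\in\Ho^3F$ vanish over $L$. By Lemma~\ref{decomposable} and Corollary~\ref{kernel} there are $f_{kl}\in F_1^\times$ such that
\begin{align*}
\xi=\sum_{k,l}B_{kl}\{f_{kl}\}=\sum_{k,l}\bigl(A_{kl}\{f_{kl}\}+\chi_k\{f_{kl}\}\{t_l\}\bigr)\qquad\text{in }\Ho^3F_1.
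\end{align*}
Let $c_{kl}\prod_jt_j^{e_{klj}}$, with $c_{kl}\in F(s)^\times$, be the leading term of $f_{kl}$. We pass to the field $F(s)((t_1^{-1}))\cdots((t_q^{-1}))$, where Lemma~\ref{laurent}~(ii) allows us to replace each $f_{kl}$ by its leading term. As $p$ is odd, $\chi_k\{t_l,t_l\}=\chi_k\{-1,t_l\}=0$. We obtain
\begin{align*}
\xi=\sum_{k,l}A_{kl}\{c_{kl}\}
&+\sum_j\Bigl(\sum_{k,l}e_{klj}A_{kl}+\sum_k\chi_k\{c_{kj}\}\Bigr)\{t_j\}\\
&+\sum_{k,l}\sum_{j\neq l}e_{klj}\,\chi_k\{t_j,t_l\}.
\end{align*}
Comparing coefficients by means of Lemma~\ref{laurent}~(i) yields
\begin{align}
\xi&=\sum_{k,l}A_{kl}\{c_{kl}\}&&\text{in }\Ho^3F(s),\label{constant}\\
0&=\sum_{k,l}e_{klj}A_{kl}+\sum_k\chi_k\{c_{kj}\}&&\text{in }\Br(F(s)),\text{ for every }j.\label{linear}
\end{align}

All $\chi_k$ vanish over $M$, and $M/F$ is purely transcendental. Restricting \eqref{linear} to $M$ therefore shows that its first sum is zero in $\Br(F)$. Next we restrict \eqref{linear} to $M_k$. There all characters except $\chi_k$ vanish, and we are left with $\chi_k\{c_{kj}\}=0$. So $c_{kj}$ is a norm from $M$ to $M_k$. By Lemma~\ref{norms}, $\lc(c_{kj})$ is a $p$-th power in $F$ for all $k$ and $j$.

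Finally we apply Lemma~\ref{laurent} to \eqref{constant}, now over the ground field $F$ and with the variables $s_1,\ldots,s_r$. The coefficient belonging to $J=\emptyset$ is
\begin{align*}
\xi=\sum_{k,l}A_{kl}\{\lc(c_{kl})\}\qquad\text{in }\Ho^3F.
\end{align*}
This sum is zero, since $pA_{kl}=0$.
\end{proof}

The assumption on roots of unity can be removed.

\begin{prop}\label{any_field}
Let $F$ be any field, $p$ an odd prime, and $U\subseteq\Br(F)[p]$ a finite subgroup. There is a regular extension $L/F$ which is injective on $\Ho^2$ and $\Ho^3$ and over which $U$ is cyclically linked. The same holds with radical instead of cyclic linkage.
\end{prop}
\begin{proof}
We may assume that $U\neq0$. If $F$ contains a primitive $p$-th root of unity or has characteristic $p$, apply Proposition~\ref{one_step} to a basis of $U$, with $r=1$ or $q=1$ respectively. The remaining case is reduced to this one in Appendix~\ref{app_roots}.
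\end{proof}

\begin{thm}\label{main}
Every field $F$ has a regular extension $K$ which is strongly linked at every odd prime and for which the maps $\Br(F)\to\Br(K)$ and $\Ho^3F\to\Ho^3K$ are injective.
\end{thm}
\begin{proof}
Call an extension \emph{admissible} if it is regular and injective on $\Ho^2$ and $\Ho^3$. Admissibility is preserved by composition and, by Proposition~\ref{properties}~(iv), by unions of chains.

\smallskip\noindent\textbf{Construction.}
Given a field $E$, choose a well-ordering of the set of pairs $(p,U)$, where $p$ is an odd prime and $U\subseteq\Br(E)[p]$ is a finite subgroup. We build a chain of fields by transfinite recursion, starting with $E$ and taking unions at limit stages. At the stage $(p,U)$ we apply both versions of Proposition~\ref{any_field}, one after the other, to the image of $U$. The union $E^+$ of this chain is admissible over $E$, and every $U$ as above is cyclically and radically linked over $E^+$. Put
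\begin{align*}
F^{(0)}:=F,\qquad F^{(i+1)}:=(F^{(i)})^+,\qquad K:=\bigcup_{i\geq0}F^{(i)}.
\end{align*}
Then $K/F$ is admissible.

\smallskip\noindent\textbf{Linkage.}
Let $p$ be odd. A finite subset of $\Br(K)[p]$ lies in the image of a finite subgroup of $\Br(F^{(i)})[p]$ for some $i$. This subgroup is linked in both senses over $F^{(i+1)}$, hence over $K$.
\end{proof}

\begin{remark}
By \cite{becher,cdl} the prime $2$ cannot be included. The step of the proof which breaks down is \eqref{binomial}: a biquaternion division algebra is decomposable, but $\binom42=6$ is not divisible by $4$. We also point out that Theorem~\ref{main} concerns linkage in the Brauer group of $K$ itself. It makes no assertion about finite extensions of $K$.
\end{remark}

We now answer the question of the introduction, first away from the characteristic.

\begin{cor}\label{cor_milnor}
Let $p$ be an odd prime and $k$ a field containing a primitive $p$-th root of unity. There is an extension $K/k$ with the following properties.
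\begin{enumerate}
\item Any finitely many elements of $\KM_2K/p$ are symbols with a common slot.
\item $\KM_3K/p\neq0$ and $\KM_4K/p=0$.
\item The absolute Galois group of $K$ is a pro-$p$ group of cohomological dimension three.
\end{enumerate}
\end{cor}
\begin{proof}
Let $F:=k(a,b,c)$ and let $\chi_a$ be the Kummer character of $a$. By Lemma~\ref{laurent}~(i), the class $\xi:=\chi_a\{b,c\}\in\Ho^3F$ is non-zero. We repeat the construction in the proof of Theorem~\ref{main} with one change: we let $F^{(i+1)}$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $(F^{(i)})^+$. By Proposition~\ref{properties}~(iii) and (iv), this additional extension is injective on the $p$-primary part of $\Ho^3$. So $\xi$ remains non-zero over the union $K$, and (i) holds as before.

The class $\xi$ is the image of $\{a,b,c\}$ under the Galois symbol, whence $\KM_3K/p\neq0$. By (i), every symbol in $\KM_4K/p$ has the form $\{z,x,z,y\}$ and is therefore zero. This proves (ii).

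A separable irreducible polynomial over $K$ is defined and irreducible over some $F^{(i)}$ with $i\geq1$, so its degree is a power of $p$. Hence the absolute Galois group of $K$ is a pro-$p$ group. By the norm residue theorem \cite{voevodsky} and (ii), we have $\Ho^3(K,\Z/p)\neq0$ and $\Ho^4(K,\Z/p)=0$. This gives (iii).
\end{proof}

In characteristic $p$ we write $\Ho^3_p(K)$ for the Kato--Milne group, and $[a,b)$ for the cyclic algebra given by the Artin--Schreier character $\chi_a$ of $a$ and by $b$.

\begin{cor}\label{cor_char_p}
Let $k$ be a field of odd characteristic $p$. There is an extension $K/k$ which is strongly linked at $p$ and satisfies $\Ho^3_p(K)\neq0$. Moreover, there are $a,b,c\in K^\times$ such that $[a,b)$ and $[a,c)$ are inseparably linked division algebras, although $a\dlog b\wedge\dlog c\neq0$ in $\Ho^3_p(K)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to $F=k(a,b,c)$. The classes $\chi_a\{b\}$, $\chi_a\{c\}$ and $\chi_a\{b,c\}$ are non-zero over $F$ by Lemma~\ref{laurent}~(i), hence over $K$. The last one is the image of $a\dlog b\wedge\dlog c$ under the natural map $\Ho^3_p(K)\to\Ho^3K$.
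\end{proof}

\appendix

\section{Iterated Laurent series}\label{app_laurent}

Lemma~\ref{laurent} rests on the following known fact about one variable.

\begin{prop}[{\cite{kato}, cf.~\cite[Part~II, App.~A]{gms}}]\label{one_variable}
For any field $k$ and $n\geq2$, the map
\begin{align*}
\Ho^nk\oplus\Ho^{n-1}k\longrightarrow\Ho^nk((x)),\qquad(\alpha,\beta)\longmapsto\alpha+\beta\{x\}
\end{align*}
is injective.
\end{prop}

\begin{proof}[Proof of Lemma~\ref{laurent}]
Put $k_0:=k$ and $k_j:=k_{j-1}((t_j^{-1}))$, so that $\hat k=k_q$.

(i) For $n=1$ the claim holds because $k$ is algebraically closed in $\hat k$. For $n\geq2$ we argue by induction on $q$. Separating the sets $J$ which contain $q$ from the others, we write
\begin{align*}
\sum_J\alpha_J\{t_J\}=\alpha+\beta\{t_q\}
\end{align*}
with $\alpha\in\Ho^nk_{q-1}$ and $\beta\in\Ho^{n-1}k_{q-1}$. If the sum vanishes, then $\alpha=\beta=0$ by Proposition~\ref{one_variable}. By induction all $\alpha_J$ vanish.

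(ii) Expanding $f$ successively in $t_q^{-1},\ldots,t_1^{-1}$ gives
\begin{align*}
f=c\,t^e\,u_1\cdots u_q\qquad\text{with }u_j\in1+t_j^{-1}k_{j-1}[[t_j^{-1}]].
\end{align*}
It suffices to show that $\alpha\{u_j\}=0$ over $k_j$. Choose a finite separable extension $k'/k_{j-1}$ over which $\alpha$ vanishes. The extension $k'((t_j^{-1}))/k_j$ is unramified, so the principal unit $u_j$ is a norm from it. The claim follows from the projection formula.
\end{proof}

\section{Fields without roots of unity}\label{app_roots}

\begin{proof}[End of the proof of Proposition~\ref{any_field}]
Let $\operatorname{char}F\neq p$. Index a basis of $U$ as $(A_{kl})$, with $r=1$ for cyclic linkage and $q=1$ for radical linkage. We modify Definition~\ref{generic} by taking
\begin{align*}
M:=F\bigl(u_{k,j}\mid1\leq k\leq r,\ j\in\Z/p\bigr),
\end{align*}
where $\sigma_k$ sends $u_{k,j}$ to $u_{k,j+1}$ and fixes the other variables. We replace $F(s)$ by the fixed field $M^G$ and define $\chi_k$, $F_1$, $B_{kl}$, $Y$ and $L$ as before. Then $U$ is linked over $L$ in the required sense. Since $F_1$ is contained in a purely transcendental extension of $F$, the extension $L/F$ is regular and $F_1/F$ is injective on $\Ho^2$ and $\Ho^3$.

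Let $n\in\{2,3\}$, and let $\xi\in\Ho^nF$ vanish over $L$. Choose a separable maximal subfield in the division algebra of each $B_{kl}$. Their tensor product is an \'etale $F_1$-algebra whose dimension is a power of $p$, and $Y$ becomes rational over each of its factor fields. Hence $\xi$ vanishes over these fields. Taking corestrictions, we see that $\xi$ is $p$-primary.

Now put $F':=F(\zeta)$ for a primitive $p$-th root of unity $\zeta$, and
\begin{align*}
y_{k,a}:=\sum_{j\in\Z/p}\zeta^{-aj}u_{k,j},\qquad\theta_k:=y_{k,1},\qquad w_{k,a}:=y_{k,a}\theta_k^{-a}\qquad(0\leq a<p).
\end{align*}
The $w_{k,a}$ with $a\neq1$ are $G$-invariant and generate a purely transcendental extension $F''$ of $F'$. Moreover $MF'=F''(\theta_1,\ldots,\theta_r)$ and $\sigma_k(\theta_k)=\zeta\theta_k$. As $[F':F]$ is prime to $p$, the extension $F''/F$ is injective on the $p$-primary parts of $\Ho^2$ and $\Ho^3$. In particular, the $A_{kl}$ remain linearly independent over $F''$, and $LF'$ is their generic linkage field over $F''$ in the sense of Definition~\ref{generic}. By Proposition~\ref{one_step}, $\xi$ vanishes over $F''$. Thus $\xi=0$.
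\end{proof}

\end{document}
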